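\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fin}{\hfill$\Box$}

\title{On the leftmost zeros of the partial sums\\ of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
The infimum of the real parts of the zeros of $\sum_{m=1}^n m^{-s}$ is
asymptotic to $-n\log 2$. We give a short proof of this theorem of Balazard
and Vel\'asquez Casta\~n\'on, using only finite differences and Rouch\'e's
theorem.
\end{center}

\section{The main theorem and the principle of its proof}\label{s1}

For an integer $n\ge 2$ and a complex number $s$, write
$$
\zeta_n(s)=\sum_{m=1}^n m^{-s},
\qquad
\varphi_n=\inf\bigl\{\Re s \mid \zeta_n(s)=0\bigr\}.
$$

\begin{theo}[Balazard and Vel\'asquez Casta\~n\'on \cite{bv}]\label{main}
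The ratio $\varphi_n/n$ tends to $-\log 2$ as $n\to\infty$.
\end{theo}

We divide $\zeta_n(s)$ by its last term and substitute $s=-nz+it$, where $t$
is a real parameter. This gives the entire function
\begin{equation}\label{defF}
F_{n,t}(z)=n^{-nz+it}\,\zeta_n(-nz+it)
          =1+\sum_{j=1}^{n-1}(1-j/n)^{nz-it}.
\end{equation}
Since $1-x\le e^{-x}$, its terms satisfy
\begin{equation}\label{maj}
\bigl|(1-j/n)^{nz-it}\bigr|\le e^{-j\Re z}
\qquad (1\le j<n,\ \Re z\ge 0).
\end{equation}
The next proposition contains the two halves of Theorem \ref{main}.

\begin{prop}\label{halves}
(i) For every $n\ge 2$, we have $\varphi_n/n\ge-\log 2$.

(ii) If $0<\varepsilon<\log 2$, then $\varphi_n/n<-\log 2+\varepsilon$ for all
sufficiently large $n$.
\end{prop}

Part \textit{(i)} is well known (see \cite{lr} and \cite{bffw}). Indeed, if
$\Re z\ge\log 2$, then \eqref{maj} gives
$|F_{n,0}(z)-1|\le\sum_{j=1}^{n-1}2^{-j}<1$, so that $\zeta_n(-nz)\ne 0$.

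Part \textit{(ii)} was obtained for prime $n$ by Borwein, Fee, Ferguson and
van der Waall \cite[Theorem 4.10 and p.~25]{bffw}, and for general $n$ in
\cite{bv}. We take from \cite{bv} the function $F$ below, and the idea of making
the $k$ terms that precede $n^{-s}$ point in the direction opposite to it.
There, this is done with a completely multiplicative function taking the
values $\pm1$. Its construction requires Siegel's theorem on integral points of
elliptic curves, and the return to $\zeta_n$ requires Bohr's equivalence
theorem. We replace both steps by a direct choice of $t$.

\begin{prop}\label{phases}
Fix an integer $k\ge 1$. There are real numbers $t_n$ $(n>k)$ such that
$$
\lim_{n\to\infty}(1-j/n)^{-it_n}=-1 \qquad (1\le j\le k).
$$
\end{prop}

The proof, given in \S\ref{s2}, involves neither prime numbers nor Kronecker's
approximation theorem. Let us first deduce \textit{(ii)}. The function
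$$
F(z)=1-\sum_{j=1}^{\infty}e^{-jz}=\frac{e^z-2}{e^z-1}
$$
is holomorphic for $\Re z>0$, and its zeros are the points of
$\log 2+2\pi i\mathbb{Z}$. Let $C$ be the circle $|z-\log 2|=\varepsilon$. The
numbers $c=\log 2-\varepsilon$ and $\mu=\min_C|F|$ are positive, so we can fix
$k\ge1$ with $2\sum_{j>k}e^{-jc}<\mu$. Take $t_n$ from Proposition
\ref{phases}. For $n>k$ and $z\in C$, we have $\Re z\ge c$, and \eqref{maj}
yields
$$
|F_{n,t_n}(z)-F(z)|
\le\sum_{j=1}^{k}\bigl|(1-j/n)^{-it_n}(1-j/n)^{nz}+e^{-jz}\bigr|
   +2\sum_{j>k}e^{-jc}.
$$
As $n\to\infty$, the first sum tends to $0$ uniformly on $C$, because
$(1-j/n)^{-it_n}\to-1$ and $n\log(1-j/n)\to-j$ for each $j\le k$. Hence
$|F_{n,t_n}-F|<\mu\le|F|$ on $C$ for all large $n$. By Rouch\'e's theorem,
$F_{n,t_n}$ then has as many zeros inside $C$ as $F$ does, so it has a zero
$z_n$ with $|z_n-\log 2|<\varepsilon$. By \eqref{defF}, the point $-nz_n+it_n$
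is a zero of $\zeta_n$. Therefore
$\varphi_n/n\le-\Re z_n<-\log 2+\varepsilon$, which is \textit{(ii)}.

Two later results, neither of which is used or reproved here, go beyond
Theorem \ref{main}. Mora \cite{mora} gives an estimate of $\varphi_n$ with a
bounded error term, and Mora and Ben\'itez \cite{mb} study the analogous limit
for a class of Dirichlet series with positive coefficients.

\section{Finite differences of the logarithm}\label{s2}

The successive differences of the logarithm near $n$ have orders of magnitude
$n^{-1},n^{-2},\dots$, so the corresponding phases can be adjusted one at a
time. Such an adjustment is the classical device for lacunary frequencies (see
\cite{gh}). The same differences were used by Gomilko, Lema\'nczyk and de la Rue
\cite[\S4]{glr} to study the joint distribution of consecutive values of
$m\mapsto m^{it}$, on average over $m$.

\medskip
\noindent{\bf Proof of Proposition \ref{phases}.}
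Let $n>k$. Put $f(x)=-\log(1-x/n)$ for $x<n$, and let $\Delta$ be the operator
$\Delta g(x)=g(x+1)-g(x)$. For $1\le r\le k$, set $d_r=\Delta^r f(0)$. Since
$f^{(r)}(x)=(r-1)!/(n-x)^r$, applying the fundamental theorem of calculus $r$
times gives
$$
d_r=\int_{[0,1]^r}\frac{(r-1)!}{(n-x_1-\dots-x_r)^r}\,dx_1\cdots dx_r .
$$
In particular,
\begin{equation}\label{size}
d_r>0 \qquad\text{and}\qquad d_r\sim (r-1)!\,n^{-r}\quad(n\to\infty).
\end{equation}

Start from $u_k=\pi/d_k$. For $r=k-1,\dots,1$ in turn, let $u_r$ be an odd
multiple of $\pi/d_r$ nearest to $u_{r+1}$, so that
$|u_r-u_{r+1}|\le\pi/d_r$. Finally, put $t_n=u_1$. For $1\le r\le k$, we have
$e^{iu_rd_r}=-1$ and, by \eqref{size},
$$
|t_nd_r-u_rd_r|\le\pi\sum_{1\le \ell<r}\frac{d_r}{d_\ell}\longrightarrow 0
\qquad(n\to\infty).
$$
Thus $e^{it_nd_r}\to-1$ for each $r$.

Now let $1\le j\le k$. As $f(0)=0$, the binomial formula gives
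$f(j)=(1+\Delta)^jf(0)=\sum_{r=1}^j\binom jr d_r$. Since
$\sum_{r=1}^j\binom jr=2^j-1$ is odd, we conclude that
$$
(1-j/n)^{-it_n}=e^{it_nf(j)}
=\prod_{r=1}^{j}\bigl(e^{it_nd_r}\bigr)^{\binom jr}
\longrightarrow(-1)^{2^j-1}=-1 .
$$
This proves Proposition \ref{phases}, and with it Theorem \ref{main}.\fin

\medskip

The construction also bounds the height of the zero found in \S\ref{s1}. We
have $|t_n|\le\pi\sum_{r=1}^k 1/d_r$, so its imaginary part is $O(n^k)$, where
$k$ and the implied constant depend only on $\varepsilon$.

\end{document}
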